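\documentclass{article}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\claim}[2]{\begin{equation}\mbox{\parbox{0.88\linewidth}{{\em #2}}}\label{#1}\end{equation}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\TT}{\mathcal{T}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Three-coloring planar graphs in time subexponential in the number of triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gr\"otzsch proved that planar graphs without triangles are $3$-colorable, while the problem is NP-complete for general planar graphs. We determine how its complexity depends on the number of triangles, up to a polylogarithmic factor in the exponent. We give a randomized algorithm that decides $3$-colorability of an $n$-vertex planar graph with $t$ triangles in time $2^{O(\sqrt t\log^3t)}n^{O(1)}$. Under the randomized Exponential Time Hypothesis, time $2^{o(\sqrt t)}n^{O(1)}$ is impossible. The main tool is a separator theorem for $3$-colorings of plane graphs in which most faces have length $4$.
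\end{abstract}

\section{Introduction}

Triangles are what makes $3$-coloring of planar graphs difficult. Gr\"otzsch~\cite{grotzsch} proved that a planar graph with no triangles is $3$-colorable, and Aksenov~\cite{aksenov} proved that three triangles can be allowed. With no bound on their number, the problem is NP-complete~\cite{gjs}. It is natural to ask what happens between these extremes.

The first few cases are understood exactly. Borodin et al.~\cite{4c4t} described the planar $4$-critical graphs with four triangles. Dvo\v{r}\'ak and Lidick\'y~\cite{fine1} described the obstructions to extending a precoloring of a $4$-cycle in the presence of two triangles, as a step towards their structure theorem for triangle-free graphs on surfaces~\cite{fine3}. In triangle-free plane graphs, the obstructions to extending a precoloring of a face are known for faces of length up to $9$, see~\cite{gimbel,4c4t,8cyc,9cyc}. These descriptions quickly become complicated, and for an arbitrary number $t$ of triangles one looks for an algorithm instead.

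Dvo\v{r}\'ak, Kr\'al' and Thomas~\cite{trfree7} showed that in a triangle-free graph on a fixed surface, one can test in linear time whether a precoloring of a bounded number of vertices extends. By deleting an edge of each triangle and trying all colorings of the ends of the deleted edges, this gives an algorithm for planar graphs with running time $f(t)\cdot n$. The function $f$ is not explicit, and it is at least exponential. Bang et al.~\cite{bang} gave a more efficient algorithm for graphs in which almost all faces have length $4$. It solves a flow problem for each assignment of winding numbers to the remaining faces, and thus it is also exponential in the number of triangular faces. On the other hand, the planar separator theorem gives an algorithm with running time $2^{O(\sqrt n)}$~\cite{lt}. We show that here $n$ can essentially be replaced by $t$.

\begin{theorem}\label{thm-main}
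There exists a randomized algorithm that, given an $n$-vertex planar graph $G$, decides with error probability at most $1/3$ whether $G$ is $3$-colorable. If $t\ge 2$ and $G$ contains at most $t$ pairwise edge-disjoint triangles, then the running time is
$$2^{O(\sqrt t\log^3t)}\,n^{O(1)}.$$
\end{theorem}

The exponent is optimal up to the logarithmic factors. Indeed, under the Exponential Time Hypothesis (in its version for randomized algorithms), $3$-colorability of planar graphs cannot be decided in time $2^{o(\sqrt n)}$, see~\cite[Chapter~14]{book}, and a planar graph has $O(n)$ triangles. To our knowledge, no algorithm with running time $2^{o(t)}n^{O(1)}$ was known, even for graphs with all faces of length $3$ or $4$. Theorem~\ref{thm-main} gives polynomial time for up to $(\log n)^2/(\log\log n)^6$ triangles. It also applies to precolored faces of any length.

\begin{corollary}\label{cor-face}
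Let $G$ be an $n$-vertex plane graph with at most $t$ triangles and let $C$ be a facial cycle of $G$ of length $k$. Whether a given $3$-coloring of $C$ extends to $G$ can be decided by a randomized algorithm in time $2^{O(\sqrt{t+k}\log^3(t+k))}n^{O(1)}$.
\end{corollary}

Small separators are not available for proving Theorem~\ref{thm-main}, since already the $4$-critical graphs with four triangles contain arbitrarily large grids~\cite{4c4t}. We use separators that may be long, but that have a short description together with their coloring. Let us give the definitions needed to make this precise.

Graphs are simple, except for dual graphs, and plane graphs are drawn in the sphere. We write $|W|$ for the number of edges of a walk $W$ and $|f|$ for the length of a face $f$. The \emph{defect} of a connected plane graph is the sum of $|f|$ over all faces $f$ with $|f|\neq4$. Colors are elements of $\mathbb{Z}_3$. Given a $3$-coloring $\varphi$, we direct an edge $uv$ from $u$ to $v$ if $\varphi(v)=\varphi(u)+1$. A walk, possibly consisting of one vertex, is \emph{$\varphi$-directed} if it follows this orientation. The colors on such a walk are determined by the color of its first vertex. For $A\subseteq V(G)$, a set $S\subseteq V(G)$ is \emph{$A$-balanced} if each component of $G-S$ contains at most $|A|/2$ vertices of $A$.

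\begin{theorem}\label{thm-sep}
Let $K\ge2$ be an integer and let $G$ be a connected plane graph with $n\ge3$ vertices and with defect at most $K$. In time $n^{O(\log K)}$, we can construct a set $\WW$ of walks in $G$ with the following property. If $G$ is $3$-colorable, then it has a $3$-coloring $\varphi$ such that for every $A\subseteq V(G)$, some $A$-balanced set is the union of the vertex sets of at most $64\sqrt K+200$ $\varphi$-directed walks from $\WW$.
\end{theorem}

The point is that $\WW$ is small and does not depend on the coloring, so the separator can be guessed. The scheme of guessing a separator from a small family was used for other planar problems by Marx and Pilipczuk~\cite{mp}, whose separators are built from shortest paths. Directed paths of a coloring are in general far from shortest, and the core of our proof (Lemma~\ref{lemma-pack}) controls how often they deviate.

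The paper is organized as follows. In Section~\ref{sec-bends}, we introduce bends of a path and show that few paths have few bends. Theorem~\ref{thm-sep} is proved in Section~\ref{sec-sep}. In Section~\ref{sec-quad}, we combine it with a result of Kratsch and Wahlstr\"om~\cite{kw} to obtain an algorithm that is subexponential in the defect. In Section~\ref{sec-dense}, we reduce the defect to $O(t)$ when there are few separating $4$-cycles. Section~\ref{sec-four} deals with such $4$-cycles and finishes the proof.

Randomness enters only through Theorems~\ref{thm-kw} and~\ref{thm-cover}. The subroutines based on them are called polynomially many times, and the failure probability of each call can be made exponentially small in $n$ at a polynomial cost. We do not track these probabilities.

\section{Paths with few bends}\label{sec-bends}

Throughout this section and the next one, $G$ is a connected plane graph with $n\ge3$ vertices. We number its edges $e_1,e_2,\ldots$ and give $e_i$ the length $\ell(e_i)=1+2^{-i}$. The words ``shorter'' and ``shortest'' refer to $\ell$. Distinct sets of edges have distinct total lengths. Moreover, if a walk $W$ is shorter than a path $P$, then $|W|\le|P|$.

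Let $P$ be a path with at least one edge. By cutting the sphere along $P$, we obtain a graph $G_P$ drawn in a closed disk. Its boundary consists of two copies of $P$ with common ends, and its faces are those of $G$. Each path in $G_P$ projects to a walk in $G$ of the same length.

A \emph{bend} of $P$ is a subpath $B$ of one of the two copies of $P$ such that $B$ is not a shortest path between its ends in $G_P$, and $B$ is inclusionwise minimal with this property. Let $\beta(P)$ be the maximum number of bends of $P$ whose projections to $P$ are pairwise vertex-disjoint.

For a set $X$ of faces, let $\partial X$ be the set of edges of $G_P$ with exactly one side in a face of $X$; an edge in the boundary of the disk has only one side. For a bend $B$, let
$$c_B(X)=\ell\bigl(E(B)\mathbin{\triangle}\partial X\bigr).$$
The sets $E(B)\mathbin{\triangle}\partial X$ are precisely the sets of edges whose vertices of odd degree are the two ends of $B$. Hence, $X$ minimizes $c_B$ if and only if this set forms a shortest path between the ends of $B$. Let $X_B$ be a minimizer with the fewest faces, and let $Q_B$ be the corresponding path. We call $X_B$ the \emph{lens} and $Q_B$ the \emph{shortcut} of $B$. By the minimality of $B$, the shortcut avoids the internal vertices of $B$. Thus, $B\cup Q_B$ is a cycle in $G_P$, and $X_B$ is the set of faces inside it.

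The function $c_B$ is a cut function. To see this, add an artificial face beyond each boundary edge of $G_P$, and let $\widehat X$ consist of $X$ and the artificial faces at the edges of $B$. Then $c_B(X)$ is the total length of the edges separating $\widehat X$ from the other faces. In particular, bends, lenses and shortcuts can be found in polynomial time. We say that a path \emph{touches} a lens if one of its edges is incident with a face of the lens.

\begin{lemma}\label{lemma-disj}
Let $B$ and $B'$ be bends of paths $P$ and $P'$, respectively. Suppose that either
\begin{enumerate}[(a)]
\item $P=P'$, and $B$ and $B'$ are edge-disjoint, or
\item $P$ and $P'$ are vertex-disjoint, $P$ does not touch $X_{B'}$, and $P'$ does not touch $X_B$.
\end{enumerate}
Then $X_B\cap X_{B'}=\emptyset$.
\end{lemma}
\begin{proof}
Let $X=X_B$ and $X'=X_{B'}$. We claim that
\begin{equation}\label{eq-posi}
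c_B(X\setminus X')+c_{B'}(X'\setminus X)\le c_B(X)+c_{B'}(X').
\end{equation}
In case (a), the sets $\widehat X$ and $\widehat{X'}$ share no artificial face, and (\ref{eq-posi}) is the usual posimodular inequality for cuts, which holds edge by edge. In case (b), the same edgewise inequality applies to the edges outside $P\cup P'$. An edge of $P$ is not incident with a face of $X'$. Hence, its copies contribute the same amount to $c_B(X\setminus X')$ and to $c_B(X)$, and it contributes nothing to the other two terms. The edges of $P'$ are symmetric.

By (\ref{eq-posi}), the set $X\setminus X'$ also minimizes $c_B$, and thus it is equal to $X$.
\end{proof}

Next, we count the paths with few bends. The enumeration of homotopy types in the proof is standard; it was used for disjoint paths by Schrijver~\cite{schrijver}.

\begin{lemma}\label{lemma-count}
For every integer $r\ge1$, the graph $G$ contains $n^{O(r)}$ paths $P$ with $\beta(P)<r$.
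\end{lemma}
\begin{proof}
Let $P$ be such a path. The projections of its bends are intervals of $P$, no $r$ of which are pairwise disjoint. Hence, there exists a set $U\subseteq V(P)$ of size at most $r+1$ that meets all these intervals and contains both ends of $P$. Let us call the components of $P-U$ \emph{pieces}. Both copies of each piece are shortest paths in $G_P$. Let $\Sigma$ be the sphere with the points of $U$ removed. We first show the following.
\claim{cl-homot}{If $J$ is a piece and $W$ is a walk in $G-U$ with the same ends that is homotopic to $J$ in $\Sigma$, then $\ell(W)\ge\ell(J)$.}

The universal cover of $\Sigma$ consists of \emph{tiles}, which are copies of the disk of $G_P$ with the copies of $U$ removed. The tiles are glued in the pattern of a tree along pairwise disjoint \emph{sides}, which are the lifts of the open arcs of $P$ between consecutive vertices of $U$. The part of the lift of $G-U$ contained in a side is empty or a lift of a piece. We lift $W$ to a walk $\widetilde W$ whose ends are the ends of a lift of $J$, and we root the tree at the side containing this lift.

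Suppose that some edge of $\widetilde W$ does not lie in a side. Choose such an edge $e$ in a tile $T$ as far from the root as possible, and let $\sigma$ be the side of $T$ facing the root. Then $e$ belongs to a subwalk of $\widetilde W$ with both ends and no internal vertices in $\sigma$. By the choice of $T$, this subwalk is contained in $T$. Since the copies of pieces are shortest paths in $G_P$, we can replace it by a path in $\sigma$ without increasing the length. Repeating this, we end up with a walk contained in the root side, and (\ref{cl-homot}) follows.

Let $Y$ consist of the vertices of $U$ and their neighbors in $P$, so that $|Y|\le3(r+1)$. The \emph{signature} of $P$ consists of the set $U$, the order of $Y$ along $P$, and the class of $P$ under isotopies of the sphere that fix $Y$ pointwise. The signature determines $P$. Indeed, two paths with the same signature have the same edges at $U$, and their corresponding pieces have the same ends and are homotopic in $\Sigma$. By (\ref{cl-homot}), these pieces have the same length, and thus they are equal.

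There are $n^{O(r)}$ choices for $U$ and the ordered set $Y$. Fix one of them. Let $\Gamma$ be a simple closed curve that passes through all vertices of $Y$ and no other vertices, and otherwise meets $G$ only by crossing each edge at most twice. Such a curve is obtained from the boundary of a thin neighborhood of a spanning tree by pulling it to the vertices of $Y$. The curve $\Gamma$ consists of $2|Y|$ \emph{places}, namely the points of $Y$ and the open arcs between them.

Let us deform $P$ by an isotopy fixing $Y$ so that it crosses $\Gamma$ as few times as possible. Then $\Gamma$ cuts $P$ into $O(n)$ non-crossing chords of the two disks bounded by $\Gamma$. No chord has both ends in the same place, as otherwise an innermost such chord could be pushed across $\Gamma$. For each of the disks and each pair of places, we record the number of chords joining them. Since the chords do not cross, these numbers determine the two systems of chords up to a homeomorphism that preserves both disks and all places. Such a homeomorphism is isotopic to the identity with $Y$ fixed, and so the numbers determine the isotopy class of $P$. In each disk, the pairs with a non-zero number form an outerplanar graph on the places, and thus there are $O(r)$ of them. This leaves $n^{O(r)}$ possibilities.
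\end{proof}

\section{Directed separators}\label{sec-sep}

Suppose now that $G$ has defect at most $K$, where $K\ge2$, and let
$$r=\lfloor6\ln(K+1)\rfloor+1.$$
A path $v_0v_1\ldots v_k$ is \emph{plain} if $\beta(v_0\ldots v_i)<r$ for $1\le i\le k$. Let $\PP$ consist of the one-vertex paths and of the paths obtained from plain paths by appending an edge; this includes all plain paths. Let $\WW$ consist of all subwalks, in both directions, of the paths in $\PP$ and of the projections of the shortcuts of their bends. Every vertex and every edge of $G$ forms a walk in $\WW$. Initial segments of plain paths are plain, so we can list the plain paths by depth-first search. By Lemma~\ref{lemma-count}, we can construct $\WW$ in time $n^{O(\log K)}$.

For a $3$-coloring $\varphi$ and a walk $W$, let $\delta(W)$ be the number of edges that $W$ traverses forward minus the number of edges that it traverses backward. For a face $f$, let $\delta(f)$ be the value of $\delta$ on the boundary walk that has $f$ on its left. This number is divisible by $3$, it has the same parity as $|f|$, and $|\delta(f)|\le|f|$. Hence $\delta(f)=0$ when $|f|=4$, and
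\begin{equation}\label{eq-charge}
\sum_f|\delta(f)|\le K.
\end{equation}
We choose the coloring using the following standard observation.

\begin{lemma}\label{lemma-root}
Let $z$ be a vertex of $G$. If $G$ is $3$-colorable, then it has a $3$-coloring $\varphi$ such that every vertex can be reached from $z$ by a $\varphi$-directed path.
\end{lemma}
\begin{proof}
Choose $\varphi$ so that the set $R$ of reachable vertices is maximal. All edges between $R$ and $V(G)\setminus R$ are directed towards $R$. Adding $2$ to all colors outside $R$ gives a $3$-coloring in which exactly these edges are reversed. Since $G$ is connected, it follows that $R=V(G)$.
\end{proof}

Let $\DD$ be a family of sets of vertices. Vertices $u$ and $v$ are \emph{$\DD$-close} if there exist not necessarily distinct $D_1,D_2,D_3\in\DD$ such that $u\in D_1$, $v\in D_3$, and $D_2$ intersects both $D_1$ and $D_3$. Otherwise, they are \emph{$\DD$-distant}. The next lemma is the key step.

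\begin{lemma}\label{lemma-pack}
Let $\varphi$ be a $3$-coloring as in Lemma~\ref{lemma-root}, and let $\DD$ be the family of the vertex sets of the $\varphi$-directed walks in $\WW$. Then $G$ does not contain $K+1$ pairwise $\DD$-distant vertices.
\end{lemma}
\begin{proof}
Suppose for a contradiction that $x_0,\ldots,x_K$ are pairwise $\DD$-distant. For each $i$, consider the reversal of a shortest $\varphi$-directed path from $z$ to $x_i$. All these paths contain $z$, and thus at most one of them is plain. Hence, we can assume that for $1\le i\le K$, the path starting in $x_i$ is not plain. Let $P_i$ be its minimal initial segment that is not plain. Then $P_i\in\PP$, $x_i\in V(P_i)\in\DD$, and $\beta(P_i)\ge r$. By the choice of the vertices $x_i$, the paths $P_1,\ldots,P_K$ are pairwise vertex-disjoint, and each member of $\DD$ intersects at most one of them.

For each $i$, select $r$ bends of $P_i$ with pairwise disjoint projections. For a selected bend $B$ of $P_j$, let $m(B)$ be the number of indices $i\neq j$ such that $P_i$ touches $X_B$. Choose a face $f_i$ incident with an edge of $P_i$ for each $i$, and let
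$$y(f)=|\delta(f)|+|\{i:f_i=f\}|.$$
By (\ref{eq-charge}), the sum of $y$ over all faces is at most $2K$. Let $y(X)=\sum_{f\in X}y(f)$.
\claim{cl-low}{Every selected bend $B$ satisfies $y(X_B)\ge\max(m(B),2)$.}

Let $B$ be a bend of $P_j$. Let us traverse $B$ in the direction of its edges, so that $\delta(B)=|B|$, and traverse $Q_B$ from the first to the last vertex of $B$. Let $b$ be the number of backward edges of $Q_B$. The projection of $B$ is a shortest $\varphi$-directed path between its ends and $Q_B$ is shorter, so $b\ge1$. Since $|Q_B|\le|B|$ and the cycle $B\cup Q_B$ bounds $X_B$, we have
$$\sum_{f\in X_B}|\delta(f)|\ge\delta(B)-\delta(Q_B)=|B|-|Q_B|+2b\ge2b\ge b+1\ge2.$$
Deleting the backward edges splits $Q_B$ into $b+1$ parts, each of which projects to a $\varphi$-directed walk from $\WW$. Therefore, at most $b+1$ of the paths $P_i$ with $i\neq j$ intersect $Q_B$. Any other path $P_i$ with $i\neq j$ that touches $X_B$ is disjoint from the cycle $B\cup Q_B$. Thus, it lies strictly inside this cycle, and $f_i\in X_B$. This proves (\ref{cl-low}).
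\claim{cl-up}{For every face $f$, the sum of $1/(m(B)+1)$ over the selected bends $B$ with $f\in X_B$ is at most $2\ln(K+1)$.}

Let $B_1,\ldots,B_p$ be these bends, where $m(B_1)\le\ldots\le m(B_p)$. By Lemma~\ref{lemma-disj}(a), they are bends of distinct paths, and so $p\le K$. By Lemma~\ref{lemma-disj}(b), for any two of them, the path of one touches the lens of the other. Hence $m(B_1)+\ldots+m(B_a)\ge\binom a2$ for every $a\le p$, which gives $m(B_a)\ge(a-1)/2$. The sum in (\ref{cl-up}) is thus at most $\sum_{a=1}^K2/(a+1)\le2\ln(K+1)$.

There are $rK$ selected bends. By (\ref{cl-low}) and (\ref{cl-up}),
$$\frac23\,rK\le\sum_B\frac{y(X_B)}{m(B)+1}=\sum_fy(f)\sum_{B:\,f\in X_B}\frac1{m(B)+1}\le4K\ln(K+1).$$
This contradicts the choice of $r$.
\end{proof}

To turn this bound into a separator, we adapt the proof of the planar separator theorem due to Alon, Seymour and Thomas~\cite{ast}.

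\begin{lemma}\label{lemma-ast}
Let $T$ be a plane triangulation, and let $\DD$ be a family of sets of vertices such that each member induces a connected subgraph and each edge is contained in a member. If $T$ does not contain $K+1$ pairwise $\DD$-distant vertices, then for every $A\subseteq V(T)$, some $A$-balanced set is a union of at most $32\sqrt K+100$ members of $\DD$.
\end{lemma}
\begin{proof}
Let $L=16(\lceil\sqrt K\rceil+2)+2$, and suppose for a contradiction that no union of at most $2L$ members of $\DD$ is $A$-balanced. The \emph{cost} $c(Z)$ of a path or a cycle $Z$ is the smallest number of paths that partition its edges and such that the vertex set of each of them is contained in a member of $\DD$. A closed disk bounded by a cycle of $T$ is \emph{heavy} if its interior contains more than $|A|/2$ vertices of $A$. The complement of any face is a heavy disk whose boundary has cost at most $3$. Among the heavy disks whose boundary has cost at most $L$, let $\Delta$ be one with the fewest faces. Let $C$ be its boundary and let $m=c(C)$.
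\claim{cl-chord}{Let $Z$ be a path in $\Delta$ with distinct ends $u,v\in V(C)$, not contained in $C$. Then $c(Z)+c(C')>L$ for one of the two paths $C'$ between $u$ and $v$ in $C$.}

We can assume that $c(Z)\le L$. Then $V(C\cup Z)$ is not $A$-balanced, and thus some face $h$ of $C\cup Z$ contains more than $|A|/2$ vertices of $A$. Necessarily, $h\subset\Delta$. The graph $C\cup Z$ is $2$-connected, and it arises from the path $Z$ by adding some number $a$ of subpaths of $C$ as ears. By Euler's formula, it has $a$ faces in $\Delta$. Each of them is incident with an ear, and each ear is incident with only one of them. Hence, $h$ is bounded by one ear and a subpath of $Z$. The ear is contained in one of the two paths $C'$. By the minimality of $\Delta$, the boundary of $h$ has cost greater than $L$, and (\ref{cl-chord}) follows.

Let $uv$ be an edge of $C$ and let $uvw$ be the incident face in $\Delta$. Applying (\ref{cl-chord}) to the path $uwv$ gives $2+(m+1)>L$, that is, $m\ge L-2$. Let $p=4(\lceil\sqrt K\rceil+2)$. We split $C$ into consecutive paths $C_1,\ldots,C_4$, each formed by at least $p$ of the $m$ paths that realize the cost of $C$.

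For vertices $u$ and $v$ in $\Delta$, let $d(u,v)$ be the minimum cost of a path between them in $\Delta$. This is a metric in which adjacent vertices are at distance $1$. If $u\in V(C_1)$ and $v\in V(C_3)$, then both paths between $u$ and $v$ in $C$ have cost at most $m-p$. Consequently, any path $Z$ between $u$ and $v$ in $\Delta$ has cost at least $p$; this follows from (\ref{cl-chord}) if $Z\not\subseteq C$, and from $c(C)=m$ otherwise. Thus $d(C_1,C_3)\ge p$, and symmetrically $d(C_2,C_4)\ge p$.

Let $a,b\in\{4,8,\ldots,p-4\}$. The set of vertices $x$ with $d(x,C_1)=a$ meets every path from $C_1$ to $C_3$ in $\Delta$. Since $\Delta$ is triangulated, this set contains a path from $C_2$ to $C_4$. Hence, it contains a vertex $x_{a,b}$ with $d(x_{a,b},C_2)=b$. In the metric $d$, the vertices $x_{a,b}$ are at distance at least $4$ from each other and from $C$. Two $\DD$-close vertices are joined in $T$ by a path of cost at most $3$, and a path that starts in $\Delta$ either stays in $\Delta$ or reaches $C$. Therefore, the vertices $x_{a,b}$ are pairwise $\DD$-distant. There are $(p/4-1)^2>K$ of them, which is a contradiction.
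\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-sep}]
We have already constructed $\WW$. Let $\varphi$ and $\DD$ be as in Lemma~\ref{lemma-pack}. Add edges to $G$ to obtain a triangulation $T$, and let $\DD'$ be obtained from $\DD$ by adding the pair of ends of each new edge. Vertices that are $\DD'$-distant are also $\DD$-distant, so Lemma~\ref{lemma-ast} applies to $T$ and $\DD'$. A set that is $A$-balanced in $T$ is $A$-balanced in $G$. Finally, each member of $\DD'\setminus\DD$ is a union of two one-vertex members of $\DD$.
\end{proof}

\section{Near-quadrangulations}\label{sec-quad}

Theorem~\ref{thm-sep} leads to a divide-and-conquer algorithm.

\begin{lemma}\label{lemma-rec}
The $3$-colorability of a connected plane graph $G$ with $n\ge3$ vertices and with defect at most $K\ge2$ can be decided in time $2^{O(\sqrt K\log K\log^2n)}$.
\end{lemma}
\begin{proof}
We use a recursive procedure whose input is a set $A$ of uncolored vertices such that all neighbors of $A$ outside $A$ are colored. Initially, $A=V(G)$. If $A$ is empty, the procedure accepts. Otherwise, it tries all choices of at most $64\sqrt K+200$ walks from $\WW$ and of the colors of their first vertices. For each choice, it colors the vertices of $A$ on these walks as if the walks were directed. The choice is discarded if a vertex receives two colors, if an edge becomes monochromatic, or if the vertices of $A$ that remain uncolored induce a subgraph with a component of size greater than $|A|/2$. Otherwise, the procedure is called on each of these components. It accepts if for some choice all the calls accept.

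If the procedure accepts, then it has found a $3$-coloring. Conversely, let $\varphi$ be the coloring from Theorem~\ref{thm-sep}. By induction on $|A|$, every call in which the colored vertices agree with $\varphi$ accepts. The recursion has depth $O(\log n)$, and each call makes $n^{O(\sqrt K\log K)}$ further calls.
\end{proof}

It remains to make $n$ polynomial in $K$. We need the following result on covering minimum cuts. An \emph{$(A,B)$-vertex cut} is a set of vertices that meets all paths from $A$ to $B$; it may intersect $A\cup B$.

\begin{theorem}[Kratsch and Wahlstr\"om~\cite{kw}]\label{thm-kw}
Given a graph with $n$ vertices and a set $S$ of its vertices, we can find in randomized polynomial time, with failure probability $O(2^{-n})$, a set of $O(|S|^3)$ vertices that contains a minimum $(A,B)$-vertex cut for all $A,B\subseteq S$.
\end{theorem}

\begin{lemma}\label{lemma-small}
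Given a connected plane graph $G$ with defect $K>0$, we can construct in randomized polynomial time a connected plane graph with defect $K$ and with $O(K^6)$ vertices that is $3$-colorable if and only if $G$ is.
\end{lemma}
\begin{proof}
Let $H$ be the dual of $G$, and let $\TT$ be the set of its vertices of degree other than $4$. The \emph{excess} of a vertex in an orientation is its outdegree minus its indegree. By the duality of colorings and flows~\cite{tutte}, $G$ is $3$-colorable if and only if $H$ has an orientation with all excesses divisible by $3$. The vertices outside $\TT$ then have excess $0$.

By a theorem of Hakimi~\cite{hakimi}, a multigraph has an orientation with prescribed excesses $q(v)$ if and only if $q(v)\equiv\deg v\pmod2$ for all $v$, the excesses sum to $0$, and for each set of vertices, the sum of $q$ over this set is at most the number of edges leaving it. If $q$ is zero outside $\TT$, then the last condition says that $\sum_{v\in A}q(v)\le\lambda(A)$ for all $A\subseteq\TT$, where $\lambda(A)$ is the minimum size of a set of edges separating $A$ from $\TT\setminus A$.

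For $A\subseteq\TT$, let $E_A$ be the set of edges incident with $A$. A set of edges separates $A$ from $\TT\setminus A$ if and only if it is an $(E_A,E_{\TT\setminus A})$-vertex cut in the line graph of $H$. Since $|E_\TT|\le K$, Theorem~\ref{thm-kw} gives a set $Z\supseteq E_\TT$ of $O(K^3)$ edges that contains a separating set of size $\lambda(A)$ for every $A\subseteq\TT$.

Let $H'$ be obtained from $H$ by contracting each component of $H-Z$ to a vertex, keeping exactly the edges of $Z$. The vertices of $\TT$ keep their degrees, all other vertices have even degree, and the function $\lambda$ is unchanged. Let $G'$ be the dual of $H'$. It is connected, and it is simple, because every edge cut of $H'$ is an edge cut of $H$. We identify $\TT$ with a set of faces of $G'$. By the previous paragraphs, $G$ is $3$-colorable if and only if $G'$ has a $3$-coloring with $\delta(f)=0$ for all faces $f\notin\TT$.

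We enforce this condition by quadrangulating each face $f\notin\TT$. Let $x^0_1\ldots x^0_{2m}$ be its boundary walk. Since $G'$ is simple and has more than one face, $m\ge2$. Inside $f$, we draw concentric cycles $x^j_1\ldots x^j_{2m}$ for $1\le j\le m$, all edges $x^{j-1}_ix^j_i$, and a central vertex adjacent to $x^m_i$ for all odd $i$. All new faces have length $4$, and thus a coloring that extends to the new vertices has $\delta(f)=0$.

Conversely, suppose that $\delta(f)=0$. Then there are integers $h^0_1,\ldots,h^0_{2m}$ congruent to the colors of $x^0_1,\ldots,x^0_{2m}$ such that cyclically consecutive ones differ by exactly $1$. Let $a$ be their minimum and note that their maximum is at most $a+m$. Let $h^j_i=a+|h^{j-1}_i-a-1|$, and color $x^j_i$ by $h^j_i\bmod3$. The values at adjacent vertices differ by exactly $1$. On the innermost cycle, they alternate between $a$ and $a+1$, and so the central vertex can be colored as well.

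The resulting graph has $O(|Z|^2)=O(K^6)$ vertices and defect $K$.
\end{proof}

A plane graph with defect $0$ is bipartite. Hence, Lemmas~\ref{lemma-rec} and~\ref{lemma-small} give the following.

\begin{corollary}\label{cor-defect}
The $3$-colorability of a connected $n$-vertex plane graph with defect at most $K\ge2$ can be decided in randomized time $2^{O(\sqrt K\log^3K)}+n^{O(1)}$.
\end{corollary}

\section{Dense disks}\label{sec-dense}

A graph with few triangles may have many faces of length at least $5$. In this section, we show how to remove most of them. A set $F$ of edges of a plane graph $G$ is a \emph{cover} if it contains all edges of all triangles and of all $4$-cycles that do not bound a face. If $F$ is a cover of $G$ and $G'\subseteq G$, then $F\cap E(G')$ is a cover of $G'$.

Following Dvo\v{r}\'ak, Kr\'al' and Thomas, let $s(k)=0$ for $k\le4$, let $s(k)=k-8$ for $k\ge9$, and let $s(5),\ldots,s(8)$ be $\frac4{4113}$, $\frac{72}{4113}$, $\frac{540}{4113}$ and $\frac{2184}{4113}$. The function $s$ is non-decreasing, $k-8\le s(k)\le k$ for all $k\ge0$, and $k=O(s(k))$ for $k\ge5$.

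\begin{theorem}[Dvo\v{r}\'ak, Kr\'al' and Thomas~{\cite[Lemma~5.2]{trfree6}}]\label{thm-dkt}
There exists an integer $\eta>0$ with the following property. Let $G$ be a triangle-free graph drawn in the sphere with $c\ge1$ holes, whose boundaries trace pairwise disjoint cycles of $G$. Let $B$ be the union of these cycles. If every $4$-cycle of $G$ is contractible, then $G$ has a subgraph $H\supseteq B$ such that every $3$-coloring of $H$ extends to $G$ and
$$\sum_{\text{$h$ face of $H$}}s(|h|)\le s(|E(B)|)+\eta(c-1).$$
\end{theorem}

This is the genus zero case of their result, which is also stated as~\cite[Theorem~2.1]{trfree7} and rests on~\cite{trfree4}. They bound the total weight of the faces of $H$ by the weight of the unique face of $B$. The weight of a face $h$ is at least $s(|h|)$, and the weight of the face of $B$ is $s(|E(B)|)$ if $c=1$ and $|E(B)|+O(c)$ otherwise.

Let $R$ be a cycle in a graph $H$, or the null graph. We say that $H$ is \emph{$R$-critical} if $H\neq R$ and for every proper subgraph $H'\supseteq R$ of $H$, some $3$-coloring of $R$ extends to $H'$ but not to $H$. For null $R$, this means that $H$ is $4$-critical. Let $\kappa=\eta+72$.

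\begin{lemma}\label{lemma-weight}
Let $G$ be a plane graph with a cover $F$. Let $\Delta$ be either a closed disk bounded by a cycle $R$ of $G$, or the whole sphere, in which case $R$ is null. Let $H\subseteq G$ be an $R$-critical graph drawn in $\Delta$, and let $F'=(F\cap E(H))\setminus E(R)$. Then the faces $h$ of $H$ in $\Delta$ satisfy
$$\sum_hs(|h|)\le s(|E(R)|)+\kappa|F'|.$$
\end{lemma}
\begin{proof}
Suppose first that $F'=\emptyset$. Then $H$ has no triangle other than possibly $R$, and thus it is $3$-colorable~\cite{aksenov}. Since $H$ is $R$-critical, $R$ is a cycle of length at least $4$. We apply Theorem~\ref{thm-dkt} to $H$ in $\Delta$. By criticality, the subgraph that we obtain is $H$ itself, and the claim follows.

Let now $k=|F'|\ge1$. We modify $H$ to a graph $H_1$ as follows. For each edge $uv\in F'$, we delete $uv$, drill a small hole at its midpoint, and add a cycle $c_1\ldots c_{12}$ tracing the boundary of the hole and the edges $uc_1$, $uc_4$, $vc_7$ and $vc_{10}$. If $R$ is a cycle of length at most $4$, we also subdivide one of its edges twice.

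Any cycle of length at most $4$ in $H_1$ is a cycle of $H-F'$ distinct from $R$, and so it has an edge outside $F$. Therefore, it is a $4$-cycle bounding a face of $G$ in $\Delta$. No hole was drilled in this face. Hence, Theorem~\ref{thm-dkt} applies to $H_1$, with at most $k+1$ holes of total length at most $|E(R)|+2+12k$. The resulting subgraph $H_2$ satisfies
\begin{equation}\label{eq-h2}
\sum_{\text{$h$ face of $H_2$}}s(|h|)\le|E(R)|+2+12k+\eta k\le s(|E(R)|)+(\eta+22)k.
\end{equation}

We claim that $H_2$ contains every edge $e\in E(H)\setminus(E(R)\cup F')$. Some coloring $\psi$ of $R$ extends to a $3$-coloring $\varphi$ of $H-e$, but does not extend to $H$. We extend $\psi$ to the subdividing vertices, if any. For each $uv\in F'$, we color the corresponding $12$-cycle so that $c_1$ and $c_4$ receive the two colors different from $\varphi(u)$, and $c_7$ and $c_{10}$ receive the two colors different from $\varphi(v)$. This coloring of the boundary extends to $H_1-e$. It does not extend to $H_1$, since in any extension the ends of each edge of $F'$ have different colors. Hence, $e\in E(H_2)$.

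It follows that each face of $H$ in $\Delta$ that is not incident with $F'$ is also a face of $H_2$, of at least the same length. The other faces of $H$ number at most $2k$, and since at most $4k$ edges join the $12$-cycles to the rest of the graph, $H_2$ has at most $6k$ other faces. The total length of the other faces of $H$ exceeds that of the other faces of $H_2$ by at most $2k$. As $|h|-8\le s(|h|)\le|h|$, the sum of $s(|h|)$ for $H$ exceeds the sum for $H_2$ by at most $2k+48k$. The lemma now follows from (\ref{eq-h2}).
\end{proof}

Let $G$ be a connected plane graph with a cover $F$, and let $e$ be an edge such that $G-e$ is $3$-colorable. For a closed disk $\Delta$ bounded by a cycle $C$ of $G$, let
\begin{align*}
w(\Delta)&=\sum_{\text{$f$ face of $G$ in $\Delta$}}s(|f|),\\
\pi(\Delta)&=s(|C|)+\kappa\cdot|\{\text{edges of $F$ in the interior of $\Delta$}\}|.
\end{align*}
Let $w(G)$ be the sum of $s(|f|)$ over all faces of $G$. We say that $\Delta$ is \emph{dense} if $e$ is not in its interior, $\pi(\Delta)\le\kappa|F|$, and $w(\Delta)>\pi(\Delta)$. Note that the closure of a face is never dense. The following lemma is a variant of the argument with free sets of faces from~\cite{trfree7}.

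\begin{lemma}\label{lemma-dense}
In the situation just described, the following holds.
\begin{enumerate}[(a)]
\item If $\Delta$ is a dense disk with the fewest faces, then every $3$-coloring of its boundary extends to the subgraph of $G$ drawn in $\Delta$.
\item If there is no dense disk and $w(G)>\kappa|F|$, then $G$ is $3$-colorable.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), let $C$ be the boundary of $\Delta$ and let $G_\Delta$ be the subgraph drawn in $\Delta$. Let $H$ be a minimal subgraph of $G_\Delta$ containing $C$ such that every coloring of $C$ that extends to $H$ also extends to $G_\Delta$. Suppose for a contradiction that $H\neq C$, so that $H$ is $C$-critical.

The graph $H$ is $2$-connected. Otherwise, $H$ is the union of a proper subgraph $H_1\supseteq C$ and a subgraph $H_2$ that shares at most one vertex with $H_1$. Then $e\notin E(H_2)$, so $H_2$ is $3$-colorable and every $3$-coloring of $H_1$ extends to $H$, contrary to the minimality of $H$.

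Thus, the closures $\Delta_1,\ldots,\Delta_m$ of the faces of $H$ in $\Delta$ are disks bounded by cycles, and each of them has fewer faces of $G$ than $\Delta$. An edge of $F$ in the interior of $\Delta$ either belongs to $H$ or lies in the interior of exactly one $\Delta_i$. By Lemma~\ref{lemma-weight}, we have $\sum_i\pi(\Delta_i)\le\pi(\Delta)\le\kappa|F|$. None of the disks $\Delta_i$ is dense, and so
$$w(\Delta)=\sum_iw(\Delta_i)\le\sum_i\pi(\Delta_i)\le\pi(\Delta),$$
which is a contradiction.

For (b), suppose that $G$ has a $4$-critical subgraph $H$. Then $H$ is $2$-connected and contains $e$. By Lemma~\ref{lemma-weight}, the closures $\Delta_i$ of its faces satisfy $\sum_i\pi(\Delta_i)\le\kappa|F|$. None of them is dense, and thus $w(G)\le\kappa|F|$.
\end{proof}

To find dense disks, we use the following result.

\begin{theorem}[Fomin et al.~\cite{flmpps}]\label{thm-cover}
Given an $n$-vertex planar graph $G$ and an integer $k$, we can in randomized polynomial time sample a set $A\subseteq V(G)$ such that $G[A]$ has treewidth $O(\sqrt k\log k)$, and each set of at most $k$ vertices inducing a connected subgraph is contained in $A$ with probability at least $\bigl(2^{O(\sqrt k\log^2k)}n^{O(1)}\bigr)^{-1}$.
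\end{theorem}

\begin{lemma}\label{lemma-cover}
Given an $n$-vertex plane graph $G$ and a cover $F$ of size at most $p\ge2$, we can decide whether $G$ is $3$-colorable in randomized time $2^{O(\sqrt p\log^3p)}n^{O(1)}$.
\end{lemma}
\begin{proof}
The graph $G-F$ is triangle-free, and thus $3$-colorable. We add the edges of $F$ back one by one, test the $3$-colorability after each addition, and stop at the first negative answer. In each test, only the component containing the new edge matters. Hence, we can assume that $G$ is connected and that we are given an edge $e$ such that $G-e$ is $3$-colorable.

As long as $G$ has a dense disk, we find one with the fewest faces and delete the vertices and edges in its interior. By Lemma~\ref{lemma-dense}(a), this does not affect $3$-colorability. The graph stays connected and loses an edge. Suppose that no dense disk remains. If $w(G)>\kappa|F|$, then $G$ is $3$-colorable by Lemma~\ref{lemma-dense}(b). Otherwise, the faces of length at least $5$ have total length $O(p)$, and the triangular faces have total length at most $2p$. Thus, $G$ has defect $O(p)$, and we use Corollary~\ref{cor-defect}.

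It remains to describe the search. A dense disk avoids one of the faces incident with $e$, and conversely, a disk that avoids such a face does not contain $e$ in its interior. For each of these faces $f_0$, we consider the disks $\Delta$ that avoid $f_0$, and we orient the boundary $C$ so that $\Delta$ is on its left.

Let $a$ be an integer function on faces. Root a spanning tree of the dual graph at $f_0$. For each of its edges, consider the subtree below it, and label the corresponding edge of $G$ by the sum of $a$ over this subtree, with the positive sign in the direction that has the subtree on its left and the negative sign in the other one. Label all other edges by $0$. The sum of the labels along $C$ is then the sum of $a$ over the faces in $\Delta$. We use three such functions: the constant $1$, the value $4113\,s(|f|)$, and the number of occurrences of edges of $F$ in the boundary walk of $f$. We add two more labels that count the edges of $C$ and the edges of $C$ belonging to $F$. The five sums are integers of absolute value $n^{O(1)}$, and they determine $w(\Delta)$, $\pi(\Delta)$, and the number of faces in $\Delta$. The first sum is negative for the opposite orientation of $C$, so we can recognize the correct orientation.

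The boundary of a dense disk has length at most $k=\kappa|F|+8$. We sample a set $A$ using Theorem~\ref{thm-cover}. By the standard dynamic programming for cycles on a tree decomposition~\cite[Chapter~7]{book}, we list all vectors of the five sums attained by oriented cycles in $G[A]$, each with one such cycle, in time $2^{O(\sqrt k\log^2k)}n^{O(1)}$. After $2^{O(\sqrt k\log^2k)}n^{O(1)}$ independent repetitions, we have found with high probability a dense disk with the fewest faces, if there is any.
\end{proof}

\section{Separating $4$-cycles}\label{sec-four}

A graph with few triangles need not have a small cover, as is shown by the Thomas-Walls graphs and the other long chains studied in~\cite{fine1}. We deal with such chains one $4$-cycle at a time. By \emph{joining $u$ and $v$ by a diamond}, we mean adding two adjacent new vertices, both adjacent to $u$ and $v$. A $3$-coloring extends to the new vertices if and only if $u$ and $v$ have the same color.

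\begin{lemma}\label{lemma-hit}
Given an $n$-vertex plane graph $G$ and a set $M$ of at most $p\ge2$ edges that meets every triangle and every non-facial $4$-cycle, we can decide whether $G$ is $3$-colorable in randomized time $2^{O(\sqrt p\log^3p)}n^{O(1)}$.
\end{lemma}
\begin{proof}
For each $uv\in M$, we subdivide $uv$ by a vertex $u'$, delete the edge $uu'$, and join $u$ and $u'$ by a diamond drawn in its place. This preserves $3$-colorability. Every cycle of length at most $4$ in the new graph is either contained in one of the diamonds, or is a cycle of $G-M$ and thus a facial $4$-cycle. Hence, the edges of the diamonds form a cover of size at most $5p$, and Lemma~\ref{lemma-cover} applies.
\end{proof}

Up to a permutation of colors, a cycle $C=u_1u_2u_3u_4$ has three $3$-colorings. A coloring has \emph{type $1$} if $u_1$ and $u_3$ have different colors, \emph{type $2$} if $u_2$ and $u_4$ have different colors, and \emph{type $0$} otherwise. For each non-empty set of types, there is a \emph{gadget} with at most $5$ edges that can be drawn inside $C$, and to which exactly the colorings of these types extend:
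\begin{itemize}
\item for $\{0,1,2\}$, the empty gadget;
\item for $\{0\}$, a vertex adjacent to all vertices of $C$;
\item for $\{1\}$, the edge $u_1u_3$, and symmetrically for $\{2\}$;
\item for $\{0,1\}$, a diamond joining $u_2$ and $u_4$, and symmetrically for $\{0,2\}$;
\item for $\{1,2\}$, an edge $z_1z_2$ with $z_1$ adjacent to $u_1$ and $u_2$, and $z_2$ adjacent to $u_3$ and $u_4$ (the smallest tent of~\cite{fine1}).
\end{itemize}
When we add a gadget that is a single edge and its ends are already adjacent, we omit it.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
We can assume that $G$ is connected. We draw $G$ in the sphere and fix an outer face. By the \emph{disk} of a cycle, we mean the closed disk bounded by it that avoids the outer face. We greedily find a maximal set of edge-disjoint triangles and \emph{mark} their edges.

We modify $G$ in steps that preserve its connectivity and $3$-colorability. We maintain a set of \emph{blocks}, initially empty. The blocks are disks of $4$-cycles, they share no edges, each of them contains only a gadget in its interior, and all their edges are marked. We also maintain the following invariant.
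\claim{cl-inv}{Every triangle contains a marked edge, and the number of blocks plus the number of marked edges outside the blocks is at most $3t$.}
In particular, there are always at most $27t$ marked edges.

If every non-facial $4$-cycle contains a marked edge, then we finish using Lemma~\ref{lemma-hit}. Otherwise, let $C$ be a non-facial $4$-cycle without marked edges whose disk $\Delta$ is inclusionwise minimal, and let $G_\Delta$ be the subgraph drawn in $\Delta$. Since $C$ has no marked edge, each block either is contained in $\Delta$ or avoids its interior.

If $G_\Delta$ has no marked edge, then it is triangle-free, and by a result of Aksenov~\cite{aksenov}, every $3$-coloring of $C$ extends to $G_\Delta$. We delete the vertices and edges in the interior of $\Delta$.

Suppose now that $G_\Delta$ has a marked edge. For $i\in\{0,1,2\}$, let $G_i$ be obtained from $G_\Delta$ by drawing the gadget for $\{i\}$ outside $C$. By the minimality of $\Delta$, the marked edges of $G_\Delta$ together with the edges of $C$ and of the gadget meet all triangles and all non-facial $4$-cycles of $G_i$. Hence, we can test the $3$-colorability of $G_i$ by Lemma~\ref{lemma-hit} with $p=O(t)$. This determines which types of colorings of $C$ extend to $G_\Delta$. If none does, then $G$ is not $3$-colorable. Otherwise, we replace the interior of $\Delta$ by the gadget for this set of types, mark the edges of $C$ and of the gadget, and declare $\Delta$ to be a block. The old blocks contained in $\Delta$ disappear. The disk $\Delta$ contained a block or a marked edge outside the blocks, and thus (\ref{cl-inv}) still holds.

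Each step decreases the number of edges outside the blocks. Therefore, we use Lemma~\ref{lemma-hit} $O(n)$ times, always with $p=O(t)$ and for a graph with $O(n)$ vertices.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-face}]
Let $C=v_1\ldots v_k$ and let $\psi$ be its given coloring. Inside the face bounded by $C$, we add a vertex $z_i$ adjacent to $v_i$ and $v_{i+1}$ for $1\le i\le k-1$. For $2\le i\le k-1$, we join $z_{i-1}$ and $z_i$ by a diamond if $\psi(v_{i-1})=\psi(v_{i+1})$, and by an edge otherwise. In any $3$-coloring, $z_{i-1}$ and $z_i$ have the same color if and only if $v_{i-1}$ and $v_{i+1}$ do. Hence, a coloring of $C$ extends to the new vertices if and only if it differs from $\psi$ by a permutation of colors. We added $O(k)$ edges, so the resulting planar graph has at most $t+O(k)$ pairwise edge-disjoint triangles, and Theorem~\ref{thm-main} applies.
\end{proof}

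Let us remark that our algorithm only decides whether a coloring exists, since Lemma~\ref{lemma-dense} does not produce the colorings that it guarantees. We also do not know whether the logarithmic factors or the randomness can be avoided. Finally, it would be interesting to obtain the same bound for graphs in any fixed surface and with precolored vertices in arbitrary positions. A missing ingredient is an analogue of Lemma~\ref{lemma-small}, since in that setting $3$-colorability is no longer determined by the cuts of the dual graph.

\end{document}
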